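\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\eps}{\varepsilon}
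\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Cyclic reduction of abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10; 11R45, 11F46}
\keywords{abelian surfaces over global fields, cyclic reduction, Humbert surfaces}

\begin{document}

\begin{abstract}
A generic abelian surface $A$ over a global field is expected to have a cyclic
group of points modulo infinitely many primes, unless the Galois action on its
torsion points prevents this. The method that settles the question for
elliptic curves does not reach far enough in dimension~2, not even under GRH.

For $A$ principally polarized with big monodromy, we prove that $A$ and a
quadratic twist of $A$ cannot both fail to have infinitely many primes of
cyclic reduction, provided that the pair satisfies a finite Galois theoretic
condition. Over function fields the result is unconditional, and it yields an
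explicit surface with infinitely many such primes. Over number fields it
depends on GRH and on a hypothesis of Elliott--Halberstam type.

Over $\Q$, we also have a result that needs neither a twist nor the latter
hypothesis. Under GRH, a surface with surjective Galois representations has,
modulo a positive proportion of the primes, a point group that is cyclic or
has a cyclic subgroup of prime index.

The proofs rest on a bound for the number of primes at which $A$ acquires real
multiplication of small discriminant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Let $A$ be an abelian surface over a global field $K$. At a prime $\gp$ of
good reduction with residue field $k_\gp$, the finite group $A_\gp(k_\gp)$ may
need as many as four generators. We write $S_{A/K}$ for the set of primes
\emph{of cyclic reduction}, at which it needs only one. This paper is about
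proving that $S_{A/K}$ is infinite.

For elliptic curves, the corresponding set is well understood. Serre
\cite{Serre77} found its density over $\Q$ under the Generalized Riemann
Hypothesis (GRH), by adapting Hooley's work on Artin's primitive root problem,
and Gupta and Murty \cite{GM90} decided unconditionally when it is infinite.
Cojocaru and T\'oth \cite{CT} treated function fields. Campagna and
Stevenhagen \cite{CS} treated arbitrary number fields, factored the density,
and determined how it can vanish. Proofs of GRH for Dedekind zeta functions
have recently been announced, see \cite{Liu} and the references given there.
Granting these, the problem is closed in dimension~1. We will nevertheless
list GRH as a hypothesis wherever we use it.

In dimension 2, it is easy to say what one expects. The group
$G_K=\Aut(\Kbar/K)$ acts on $V_\ell=A[\ell](\Kbar)$ for every prime number
$\ell$, through a representation that we denote by $\rho_\ell$. Call
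$\sigma\in G_K$ \emph{cyclic for $A$} if its fixed space in every $V_\ell$ has
dimension at most~1. The heuristic density of $S_{A/K}$ is the Haar measure
\begin{equation}
\label{deltaA}
\delta_{A/K}=\mathrm{vol}\,\{\sigma\in G_K:\ \sigma\text{ is cyclic for }A\}.
\end{equation}
Heuristics of this kind for Jacobians of genus 2 are worked out in
\cite{CFHS}.

The difficulty is that non-cyclicity at $\ell$ no longer means that $\gp$
splits completely in the $\ell$-division field. (Complete splitting governs
whether $2g-1$ generators suffice in dimension $g$, the question studied in
\cite{AG,Virdol}.) For primes $\gp$ of norm about $x$, one has to exclude
subgroups $(\Z/\ell\Z)^2\subset A_\gp(k_\gp)$ for $\ell$ up to about $x$, and
the Riemann hypothesis only handles $\ell$ up to about $x^{1/6}$. As far as we
know, there is no surface with $\End(A_{\Kbar})=\Z$, over any global field,
for which $S_{A/K}$ has been shown to be infinite, with or without GRH.

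Throughout the paper, $A$ is principally polarized and has \emph{big
monodromy}, which means that $\rho_\ell(G_K)$ contains $\Sp_4(\F_\ell)$ for
all but finitely many $\ell$. This property survives quadratic twists and
finite extensions of $K$, and it implies $\End(A_{\Kbar})=\Z$. Over number
fields, the converse is a theorem of Serre \cite{Serre86}.

We study $A$ together with its twist $A'$ by a non-trivial character
$\chi:G_K\to\{\pm1\}$. The density that is relevant for the pair is
\begin{equation}
\label{deltapair}
\delta_{A,A'}=\mathrm{vol}\,\{\sigma\in G_K:\ \chi(\sigma)=-1,
\text{ and $\sigma$ is cyclic for both $A$ and $A'$}\}.
\end{equation}
Whether it vanishes is decided in a finite extension of $K$
(Proposition~\ref{vanishing}). Our results depend on the nature of $K$.

\medskip\noindent
{\bf Case 1.} If $K$ is a function field, no hypothesis is needed.

\begin{thm}
\label{thmFF}
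Let $K$ be a global function field, and suppose $\delta_{A,A'}>0$. Then
$S_{A/K}\cup S_{A'/K}$ has positive lower Dirichlet density. More precisely,
for every $\eta>0$ there is an infinite arithmetic progression of integers $n$
for which this union contains a fraction at least $\delta_{A,A'}-\eta$ of the
primes of degree $n$.
\end{thm}

\noindent
If an automorphism of $K$ interchanges $A$ and $A'$, we obtain a statement
about $A$ itself. We show in Example~\ref{exF3} that the Jacobian of
\begin{equation}
\label{curveF3}
Y^2=t\,(X-t^2)(X^4+X-1)
\end{equation}
over $\F_3(t)$ has infinitely many primes of cyclic reduction.

\medskip\noindent
{\bf Case 2.} If $K$ is a number field, we need some control over the prime
factors of both $N\gp-1$ and $N\gp+1$. For a finite Galois extension
$K\subset L$ and a union $C$ of conjugacy classes in $\Gal(L/K)$, let
$\Pi_C(x)$ count the primes of $K$ of prime norm at most $x$ with Frobenius in
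$C$, and let $\Pi_C(x;m,c)$ count those among them of norm $c\bmod m$. We
write EH for the hypothesis that
\begin{equation}
\label{EH}
\sum_{\substack{m\le x^{9/10}\\ \gcd(m,\Delta_L)=1}}\ \max_{c\in(\Z/m\Z)^*}
\Bigl|\Pi_C(x;m,c)-\frac{\Pi_C(x)}{\varphi(m)}\Bigr|
=o\Bigl(\frac{x}{\log x}\Bigr)
\end{equation}
holds for all $L$ and $C$. It is a weak form of the Elliott--Halberstam
conjecture for Chebotarev classes. GRH implies \eqref{EH} only with an
exponent below $1/2$ in place of $9/10$.

\begin{thm}
\label{thmNF}
Let $K$ be a number field, and assume GRH and EH. Then
$S_{A/K}\cup S_{A'/K}$ has lower density at least $\delta_{A,A'}/60$.
\end{thm}

\noindent
We say that $A$ has \emph{full monodromy} if, in addition to our standing
assumption, the commutator subgroup of $G_K$ is transitive on
$V_\ell\setminus\{0\}$ for every $\ell$ with $\dim V_\ell\ge2$. Over a number
field this holds when $\rho_\ell(G_K)\supset\Sp_4(\F_\ell)$ for all $\ell$, as
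is the case for the Jacobian of $Y^2=f(X)$ for almost all monic sextics $f$
\cite{LSTX}. Full monodromy implies $\delta_{A,A'}>0$ for every $\chi$, and
this leads to a statement of the type that Gupta and Murty \cite{GM84} and
Heath-Brown \cite{HB} obtained for primitive roots.

\begin{cor}
\label{oneexception}
Let $A/K$ have full monodromy. If $K$ is a number field, assume GRH and EH.
Then for all quadratic twists $B$ of $A$, with at most one exception, the set
$S_{B/K}$ has positive upper Dirichlet density.
\end{cor}

\noindent
Over $\Q$, we can do without EH and without the exception if we allow the
point group to miss being cyclic by a single prime factor. For this we use the
Poisson--Dirichlet law for the prime factors of $p-1$, which is the main
theorem of the recent preprint \cite{OpenAI}. None of our other theorems
depends on it.

\begin{thm}
\label{thmQ}
Let $K=\Q$, and assume GRH. Then the set of primes $p$ for which $A_p(\F_p)$
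is cyclic or has a cyclic subgroup of prime index has lower density at least
$\delta_{A/\Q}-0.74$. This number exceeds $1/20$ if
$\rho_\ell(G_\Q)=\GSp_4(\F_\ell)$ for all~$\ell$.
\end{thm}

\medskip\noindent
The proofs start from the observation that a subgroup $(\Z/\ell\Z)^2$ of
$A_\gp(k_\gp)$ with $\ell\nmid N\gp-1$ makes $\ell$ divide the index $m_\gp$
of the real Frobenius order in its saturation in $\End(A_\gp)$. A large index
means that $A_\gp$ has real multiplication of small discriminant, and this can
be shown to be rare without any use of the Chebotarev density theorem. Here we
say that a principally polarized surface has \emph{real multiplication of
discriminant $D>0$} if its geometric endomorphism ring contains the quadratic
ring of discriminant $D$ as a subring fixed pointwise by the Rosati
involution. We allow $D$ to be a square.

\begin{thm}
\label{thmRM}
For $H\ge2$, the number of primes $\gp$ of good reduction for which $A_\gp$
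has real multiplication of discriminant at most $H$ is
$O_{A/K}(H^{5/2}\log^2H)$.
\end{thm}

\noindent
Counting primes by the height of a special divisor is a familiar idea. It
occurs for singular moduli in \cite{Elkies}, and the estimate behind
Theorem~\ref{thmRM} is close to those obtained by Arakelov theory in
\cite{Charles,SSTT}. As we only need an upper bound, we can give a direct
proof that covers all discriminants, all characteristics and all types of bad
reduction.

Theorem~\ref{thmRM} shows that $m_\gp$ is almost always at most
$x^{3/10+o(1)}$, so it still leaves the primes $\ell$ between $x^{1/6}$ and
$x^{3/10}$ unaccounted for. However, $A$ and $A'$ have the same index $m_\gp$,
and in view of the inequality
\[
\tfrac16+\tfrac16>\tfrac3{10}
\]
it has room for only one such prime. Unless it divides $N\gp+1$, this prime
cannot affect both point groups.

We do not prove that $S_{A/K}$ has density $\delta_{A/K}$. We also cannot
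remove the possible exception in Corollary~\ref{oneexception}, or the
hypothesis EH in Theorem~\ref{thmNF}.

\section{Obstructions to cyclic reduction}

\noindent
This section relates non-cyclicity to endomorphisms (Lemma~\ref{criterion}),
and records what the Chebotarev density theorem has to say. Implied constants
may depend on $A/K$ and on $\chi$.

Let $\gp$ be a prime of good reduction of norm $q$, and $\pi$ the Frobenius
endomorphism of $A_\gp$. Its characteristic polynomial has the form
\[
f_\gp=X^4-aX^3+bX^2-qaX+q^2,\qquad |a|\le4\sqrt q,\quad |b|\le6q.
\]
For a sign $\eps=\pm1$, the group
\[
\Gamma_\gp^\eps=\ker(\pi-\eps)\subset A_\gp(\overline k_\gp)
\]
has order $f_\gp(\eps)$. We have $\Gamma_\gp^+=A_\gp(k_\gp)$, and
$\Gamma_\gp^-\cong A'_\gp(k_\gp)$ if $\chi$ is unramified at $\gp$ with
$\chi(\gp)=-1$. We call a prime number $\ell$ an \emph{obstruction} for a
finite abelian group if the group contains $(\Z/\ell\Z)^2$.

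The endomorphism $\alpha=\pi+q/\pi$ is fixed by the Rosati involution. Its
eigenvalues are the two roots of $X^2-aX+b-2q$, a polynomial that annihilates
$\alpha$ and has discriminant
\[
\Delta_\gp=a^2-4b+8q\in[0,16q].
\]
For $\Delta_\gp\ne0$, we let $m_\gp$ be the index of $\Z[\alpha]$ in the
quadratic ring $\Q[\alpha]\cap\End(A_\gp)$. Then $A_\gp$ has real
multiplication of discriminant $\Delta_\gp/m_\gp^2$, and an integer $n$
divides $m_\gp$ if and only if $\alpha\in\Z+n\End(A_\gp)$.

\begin{lem}
\label{criterion}
Let $n$ be coprime to $q(q-1)$, and suppose that $\Gamma_\gp^\eps$ contains
$(\Z/n\Z)^2$. Then $\Gamma_\gp^\eps[n]$ has order $n^2$, and we have
\[
\alpha-\eps(q+1)\in n\End(A_\gp).
\]
In particular, $n$ divides $m_\gp$ if $\Delta_\gp\neq0$.
\end{lem}

\begin{proof}
We write the Weil pairing on $A_\gp[n]$ additively. It is perfect, and
$g=\eps\pi$ multiplies it by $q$. As $q-1$ is a unit modulo $n$, the fixed
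group $W=\Gamma_\gp^\eps[n]$ of $g$ is isotropic. Its order is at least
$n^2$, so it has order $n^2$ and we have $W=W^\perp$. For $v\in A_\gp[n]$ and
$v'\in W$ we find
\[
\langle (g-q)v,v'\rangle=\langle gv,gv'\rangle-q\langle v,v'\rangle=0.
\]
Thus $g-q$ maps $A_\gp[n]$ into $W$, and $(g-1)(g-q)$ is zero on $A_\gp[n]$.
Dividing by~$g$, we see that $\eps\alpha-(q+1)$ kills $A_\gp[n]$. It is
therefore divisible by $n$.
\end{proof}

\noindent
We count primes in the sets $\PP(x)$ of primes of good reduction with norm in
$(x/2,x]$. For a number field, we only include the primes of prime norm. For a
function field with $q_0$ constants, we let $x=q_0^n$ range over the powers of
$q_0$, so that $\PP(x)$ consists of primes of degree $n$. In both cases we
have $\#\PP(x)\asymp x/\log x$. A property holds for \emph{almost all}
$\gp\in\PP(x)$ if it has $o(\#\PP(x))$ exceptions as $x\to\infty$. The
following three cut-off points will be used throughout:
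\begin{equation}
\label{cutoffs}
z=x^{1/6}/\log x,\qquad u=x^{3/10}\log x,\qquad w=x^{3/4}\log x.
\end{equation}

For fixed $\ell$ and all but finitely many $\gp$, reduction identifies
$V_\ell$ with $A_\gp[\ell](\overline k_\gp)$. This includes the case
$\ell=\car K$, as the $\ell$-rank drops at only finitely many primes. Hence
$\ell$ is an obstruction for $A_\gp(k_\gp)$ if and only if a Frobenius element
at $\gp$ fixes a plane in $V_\ell$.

If $\ell\ne\car K$ is odd and $\rho_\ell(G_K)$ contains the perfect group
$\Sp_4(\F_\ell)$, then so does the image of the commutator subgroup of $G_K$.
For a function field, $\Sp_4(\F_\ell)$ is then the geometric monodromy group
modulo $\ell$.

\begin{lem}
\label{regular}
For almost all $\gp\in\PP(x)$, we have $\Delta_\gp\ne0$, and neither
$f_\gp(1)$ nor $f_\gp(-1)$ is equal to $q^2$ or to $(q-1)^2$.
\end{lem}

\begin{proof}
Each of the five equalities to be excluded has the form $4b=P(a,q)$ for a
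fixed integral polynomial $P$. Take a large prime $\ell$ and
$\mu\in\F_\ell^*$. The symplectic similitudes with multiplier $\mu$ form a
geometrically irreducible variety of dimension 10, on which the pair of
coefficients $(a,b)$ assumes every value in $\overline\F_\ell^2$. The equation
$4b=P(a,\mu)$ defines a proper subvariety of bounded degree, so it holds for a
fraction $O(1/\ell)$ of the corresponding coset of $\Sp_4(\F_\ell)$. By the
Chebotarev density theorem, the fraction of $\gp\in\PP(x)$ with $4b=P(a,q)$
has upper limit $O(1/\ell)$. Now let $\ell$ tend to infinity.
\end{proof}

\begin{prop}
\label{medium}
If $K$ is a number field, assume GRH. For all sufficiently large $y$, the
fraction of $\gp\in\PP(x)$ for which $A_\gp(k_\gp)$ has an obstruction in
$(y,z]$ is $O(1/y+1/\log x)$, with an implied constant independent of $y$.
\end{prop}

\begin{proof}
For $\ell\in(y,z]$, the group $G_K$ is transitive on $V_\ell\setminus\{0\}$,
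so a point of order $\ell$ generates an extension $K\subset F$ of degree
$\ell^4-1$. The primes in $\PP(x)$ are unramified in $F$. If $\ell$ is an
obstruction for $A_\gp(k_\gp)$, then the Frobenius at $\gp$ has at least
$\ell^2-1$ fixed points in $V_\ell\setminus\{0\}$, and $\gp$ has that many
extensions to $F$ of the same norm. We claim that the number of primes of $F$
with norm in $(x/2,x]$ is
\begin{equation}
\label{primesinF}
O\bigl(x/\log x+\ell^4\sqrt x\log x\bigr).
\end{equation}

For a number field, the normal closure of $F$ over $K$ has degree at most
$\ell^{16}$ and is unramified outside $\ell$ and the primes of bad reduction.
Hensel's bound gives $\log|\Delta_F|=O(\ell^4\log\ell)$, just as in
\cite[Section 2]{CS}, and \eqref{primesinF} follows from the prime ideal
theorem under GRH \cite[Th\'eor\`eme 4]{Serre81}.

For a function field, $F$ and $K$ have the same constants, as the geometric
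monodromy group is transitive on $V_\ell\setminus\{0\}$. Fix a finite
separable extension $K\subset K'$ over which $A$ is semistable. The inertia
groups over $K'$ act unipotently on $V_\ell$, so $K'\subset FK'$ is tame, and
it is unramified outside a fixed finite set. By the Hurwitz formula, $FK'$ and
hence $F$ has genus $O(\ell^4)$, and \eqref{primesinF} follows from the Weil
bound.

We divide \eqref{primesinF} by $\ell^2-1$ and sum over $\ell\in(y,z]$. The
result is $O(x/(y\log x)+z^3\sqrt x\log x)$, and the last term equals
$x/\log^2x$.
\end{proof}

\section{Reductions with real multiplication}

\noindent
In this section we prove Theorem~\ref{thmRM}. We use a modular form $\Psi_D$
that vanishes at the surfaces with real multiplication of discriminant $D$,
and bound its value at~$A$.

We write the points of the Siegel upper half space $\HH_2$ as
$Z=X+iY=\bigl(\begin{smallmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{smallmatrix}\bigr)$,
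and put $e(t)=e^{2\pi it}$. Let $D\equiv0,1\bmod4$ be positive. By a theorem
of Humbert \cite[Section 4]{BW}, the complex surface with period matrix $Z$
has real multiplication of discriminant $D$ if and only if $Z$ satisfies a
relation
\begin{equation}
\label{humbert}
r_1\tau_1+r_2\tau_2+r_3\tau_3+d(\tau_2^2-\tau_1\tau_3)+r_4=0,
\qquad r_2^2-4r_1r_3-4dr_4=D,
\end{equation}
with integral coefficients. We identify relations that differ by a sign.

The form $\Psi_D$ is a Borcherds product \cite{Borcherds}, which we take in
the version of Gritsenko and Nikulin. In the notation of \cite{EZ}, the Jacobi
forms $j^k\phi_{12,1}/\Delta$ and $j^kE_4^2E_{4,1}/\Delta$ for $k\ge0$ have
weight 0, index 1 and integral Fourier coefficients $c(4n-l^2)$. Their first
non-zero coefficients are $c(-1-4k)=1$ and $c(-4-4k)=1$, respectively. Some
integral linear combination of them therefore has $c(-D)=1$, and $c(m)=0$ for
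all other $m<0$. By \cite[Lemma 2.2]{GN}, its constant term is the even
integer
\begin{equation}
\label{weight}
k_D=c(0)=24\sum_{\substack{l^2<D\\ l\equiv D\bmod2}}
\sigma_1\Bigl(\frac{D-l^2}4\Bigr)+\sum_{l^2=D}(6l^2-1)
=O(D^{3/2}\log 2D).
\end{equation}
By \cite[Theorem 2.1]{GN}, its exponential lift is a modular form of weight
$k_D/2$ for $\Sp_4(\Z)$, with a character, whose divisor in $\HH_2$ is the sum
of the surfaces \eqref{humbert}. (For $D=1,4,5$ these are the classical forms
of weight 5, 35 and 24.) We let $\Psi_D$ be its square. This is a holomorphic
form of weight $k_D$ with trivial character, and for large $\det Y$ it is
given by
\begin{equation}
\label{product}
\Psi_D(Z)=e(\tr T_0Z)\prod_{T}\bigl(1-e(\tr TZ)\bigr)^{2c(4\det T)}.
\end{equation}
Here $T_0$ is a half-integral symmetric matrix, and
$T=\bigl(\begin{smallmatrix}n&l/2\\ l/2&m\end{smallmatrix}\bigr)$ ranges over
the half-integral matrices with $m>0$, or $m=0<n$, or $m=n=0>l$. In
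particular, $\Psi_D$ has integral Fourier coefficients.

A matrix $T$ with non-zero exponent in \eqref{product} is either positive
semidefinite, or it has $4\det T=-D$ and $n\ge-D/4$. Only finitely many of
these have trace below any given bound. On the complex line through a real
symmetric matrix $X$ in the direction of the identity $I$, we therefore have
\begin{equation}
\label{leading}
\Psi_D(X+\tau I)=\sum_{n\ge\nu}g_n(X)e(n\tau),\qquad
g_\nu(X)=e(\tr T_1X)\prod\bigl(1-e(\tr TX)\bigr)^2
\end{equation}
for some $T_1$, with a finite product over the $T$ with $\tr T=0$ and
$4\det T=-D$. By Koecher's principle, modular forms are bounded on the regions
$Y\ge tI$ with $t>0$, so we have $\nu\ge0$. We also see from \eqref{leading}
that the Fourier expansion of $\Psi_D$ is non-zero modulo every prime.

By the $q$-expansion principle \cite[Section V.1]{FC}, the form $\Psi_D$ is
defined over $\Z$. It attaches an element $\Psi_D(B,\omega)\in R$ to every
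principally polarized abelian surface $B$ over a ring $R$ with a generator
$\omega$ of its invariant 2-forms, compatibly with base change. Its vanishing
does not depend on $\omega$.

\begin{lem}
\label{zeros}
Let $B$ be a principally polarized abelian surface over an algebraically
closed field $k$ of arbitrary characteristic.
\begin{enumerate}
\item If $B$ has real multiplication of discriminant $D$, then $\Psi_D$
vanishes at $B$.
\item If $\Psi_D$ vanishes at $B$, then $\End(B)\ne\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
In characteristic 0, this is Humbert's theorem. In characteristic $p$, let
$(\mathcal B,\lambda)$ be the universal deformation of $B$ with its
polarization, over the ring $R=W(k)[[t_1,t_2,t_3]]$. The moduli spaces of
principally polarized surfaces with symplectic level structure prime to $p$
are irreducible over $k$ \cite[Section IV.5]{FC}, and the generic point of
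$\operatorname{Spec}R/pR$ is generic in moduli. The surface over this point
has full symplectic monodromy over the function field of the moduli space, so
its geometric endomorphism ring is $\Z$.

We will use that a non-unit $f\in R$ outside $pR$ is killed by a local
$W(k)$-algebra map from $R$ to the valuation ring of a finite extension of
$W(k)[1/p]$. To see this, substitute powers of a single variable for the $t_i$
such that $f$ remains non-zero modulo $p$, and apply Weierstrass preparation.

For (1), choose a generator $\beta$ of the given quadratic ring for which
$\lambda\beta$ is a polarization of $B$. As $B$ has dimension 2, the locus to
which $\lambda\beta$ deforms is defined by a single non-unit $f\in R$
\cite[Theorem 2.3.3]{Oort}. We have $f\notin pR$, since otherwise $\beta$
would extend over $R/pR$. Thus $(B,\lambda,\beta)$ lifts to characteristic 0.
Reduction of endomorphisms is injective, so the lift has real multiplication
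of discriminant $D$. The form $\Psi_D$ vanishes at the lift, hence at $B$.

For (2), take $f=\Psi_D(\mathcal B,\omega)$. It is a non-unit by assumption,
and it is not in $pR$ because $\Psi_D$ is non-zero modulo $p$. We obtain a
lift of $B$ to characteristic 0 at which $\Psi_D$ vanishes. This lift has real
multiplication, which specializes to $B$.
\end{proof}

\noindent
We next bound $\Psi_D$ at a fixed point of $\HH_2$, where the product
\eqref{product} diverges for large~$D$. For a non-zero modular form $F$ and
positive definite $Y$, put
\[
\mu_F(Y)=\int_{(\R/\Z)^3}\log|F(X+iY)|\,dX.
\]
We first bound a mean value of this kind, and then compare it to individual
values.

\begin{lem}
\label{mean}
We have $\mu_{\Psi_D}(\frac15I)\le CD^{3/2}\log^22D$ for an absolute
constant $C$.
\end{lem}

\begin{proof}
For $X$ with $g_\nu(X)\ne0$, Jensen's formula applied to \eqref{leading}
yields
\[
\int_0^1\log\bigl|\Psi_D\bigl(X+(s+\tfrac i5)I\bigr)\bigr|\,ds
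=\log|g_\nu(X)|-\frac{2\pi\nu}5+2\pi\sum_\tau\bigl(\im\tau-\tfrac15\bigr),
\]
where $\tau$ ranges over the zeros of $\Psi_D(X+\tau I)$ with $0\le\re\tau<1$
and $\im\tau>\frac15$, with multiplicities. The shape of $g_\nu$ shows that
$\log|g_\nu|$ has mean value 0. Integrating over $X$ and using $\nu\ge0$, we
find
\begin{equation}
\label{jensen}
\mu_{\Psi_D}(\tfrac15I)\le2\pi\int_{(\R/\Z)^3}\sum_\tau\im\tau\,dX.
\end{equation}

Every zero comes from a relation \eqref{humbert}. On the line $X+\tau I$, a
relation with $d=0$ is a linear equation in $\tau$ with real coefficients, and
for $X$ outside a null set it has no non-real solution. The other relations
may be normalized by $d>0$, and can be rewritten as
\[
\det(Z-S/d)=-\varrho^2,\qquad
S=\begin{pmatrix}r_3&-r_2/2\\-r_2/2&r_1\end{pmatrix},\qquad
\varrho=\frac{\sqrt D}{2d}.
\]
If we put
$X-S/d=\bigl(\begin{smallmatrix}\xi_0+\xi_1&\xi_2\\ \xi_2&\xi_0-\xi_1\end{smallmatrix}\bigr)$,
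this equation becomes
\[
(\tau+\xi_0)^2=\xi_1^2+\xi_2^2-\varrho^2.
\]
It has a root in the upper half plane only for $\xi_1^2+\xi_2^2<\varrho^2$.
This root is simple, with $\re\tau=-\xi_0$ and $\im\tau\le\varrho$. In
particular, only the values $d<3\sqrt D$ contribute.

For given $d$, we group the relations according to the class of $S/d$ modulo
integral symmetric matrices. A class is determined by $r_1,r_3\bmod d$ and
$r_2\bmod2d$ subject to $r_2^2-4r_1r_3\equiv D\bmod 4d$. Given $r_1$ and
$r_2$, there are at most $\gcd(r_1,d)$ values of~$r_3$, so there are at most
$2d^2\sigma_0(d)$ classes, with $\sigma_0$ the divisor function. Summation
over one class unfolds the integral in \eqref{jensen} to an integral over the
region $-1<\xi_0\le0$, $\xi_1^2+\xi_2^2<\varrho^2$, which has volume
$O(\varrho^2)$. Each class thus contributes $O(\varrho^3)$, and the right hand
side of \eqref{jensen} is
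\[
\ll\sum_{d<3\sqrt D}d^2\sigma_0(d)\,\frac{D^{3/2}}{d^3}
\ll D^{3/2}\log^22D.\qedhere
\]
\end{proof}

\begin{lem}
\label{sup}
For every $Z_0\in\HH_2$ there is a constant $C$ such that all non-zero modular
forms $F$ for $\Sp_4(\Z)$ of weight $k>0$ satisfy
\[
\log|F(Z_0)|\le\mu_F(\tfrac15I)+Ck.
\]
\end{lem}

\begin{proof}
We scale $F$ so that the maximum of $|F|$ on the torus $Y=\frac25I$ equals~1.
For $S$ positive semidefinite, the function
$\tau\mapsto F(X+\frac25iI+\tau S)$ is bounded on the closed upper half plane,
and bounded by 1 on the real line. By the Phragm\'en--Lindel\"of principle, we
have $|F|\le1$ on the region $Y\ge\frac25I$. This region contains Siegel's
fundamental domain, on which $Y\ge\frac{\sqrt3}4I$. A compact subset of
$\HH_2$ is covered by finitely many translates of the fundamental domain, so
the transformation law shows that the plurisubharmonic functions
$k^{-1}\log|F|$ are bounded above on compact sets, uniformly in $F$ and $k$.
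In particular, we have $\log|F(Z_0)|\le C_1k$.

Each of these functions assumes the value 0 on a fixed compact set. By the
compactness theorem for subharmonic functions
\cite[Theorem 4.1.9]{Hormander}, they form a bounded family in
$L^1_{\mathrm{loc}}(\HH_2)$. Integrating over all $X$ modulo 1 and over a
small ball of matrices $Y$ around $I$, we find $Y\ge\frac15I$ with
$\mu_F(Y)\ge-C_2k$, for an absolute constant $C_2$.

The function $\mu_F$ is convex, being plurisubharmonic in $Z$ and independent
of $X$. It is bounded above on the ray from $\frac15I$ through $Y$, so it is
non-increasing along that ray. We obtain $\mu_F(\frac15I)\ge-C_2k$, and we can
take $C=C_1+C_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRM}]
Fix a non-zero invariant 2-form $\omega$ on $A$, and a finite set $\Sigma$ of
places of $K$, containing the archimedean ones, outside which $A$ has good
reduction and $\omega$ is a generator. As we have $\End(A_{\Kbar})=\Z$, the
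element $\psi_D=\Psi_D(A,\omega)$ of $K$ is non-zero by Lemma~\ref{zeros}(2).
It is integral at the primes $\gp\notin\Sigma$, and by Lemma~\ref{zeros}(1) it
is divisible by $\gp$ if $A_\gp$ has real multiplication of discriminant~$D$.
By the product formula, the sum of $\log N\gp$ over these primes is at most
$\sum_{v\in\Sigma}\log|\psi_D|_v$.

Igusa \cite{Igusa} proved that the graded ring of modular forms of even weight
with integral Fourier coefficients is finitely generated over $\Z$. Writing
$\Psi_D$ as an isobaric polynomial in fixed generators, we obtain
$\log|\psi_D|_v\le C_vk_D$ at every non-archimedean $v\in\Sigma$. Under a
complex embedding of $K$, we have $\psi_D=\gamma^{k_D}\Psi_D(Z_0)$ for a
period matrix $Z_0$ and a constant $\gamma$ that do not depend on $D$.
Combining \eqref{weight} with Lemmas \ref{mean} and~\ref{sup}, we arrive at
\[
\sum_{v\in\Sigma}\log|\psi_D|_v\le C D^{3/2}\log^22D.
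\]
Summation over $D\le H$ finishes the proof.
\end{proof}

\begin{cor}
\label{index}
Almost all $\gp\in\PP(x)$ satisfy $\Delta_\gp\ne0$ and
$m_\gp\le u=x^{3/10}\log x$.
\end{cor}

\begin{proof}
By Lemma~\ref{regular}, we may assume $\Delta_\gp\ne0$. For $m_\gp>u$, the
surface $A_\gp$ has real multiplication of discriminant
$\Delta_\gp/m_\gp^2\le16x^{2/5}/\log^2x$. By Theorem~\ref{thmRM}, this happens
for $O(x/\log^3x)$ primes.
\end{proof}

\noindent
We can now deal with the obstructions that are out of reach of
Proposition~\ref{medium}. With notation as in \eqref{cutoffs}, we call
$\gp\in\PP(x)$ of norm $q$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $q-1$ has no prime factor in $(z,w]$, and
\item[(b)] $q+1$ has no prime factor in $(z,u]$.
\end{enumerate}

\begin{prop}
\label{large}
The following holds for almost all $\gp\in\PP(x)$.
\begin{enumerate}
\item If $\gp$ satisfies {\rm(a)}, then each group $\Gamma_\gp^\eps$ has at
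most one obstruction $\ell>z$, and its $\ell$-primary part has a cyclic
subgroup of index $\ell$.
\item If $\gp$ is admissible, then at least one of $\Gamma_\gp^+$ and
$\Gamma_\gp^-$ has no obstruction $\ell>z$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $x$ large, so that $z^2>u$, and assume that $\gp$ satisfies (a) and
the conclusions of Lemma~\ref{regular} and Corollary~\ref{index}. Let
$\ell>z$ be an obstruction for $\Gamma_\gp^\eps$. Then $\ell^2$ divides
$f_\gp(\eps)$.

We have $\ell\nmid q$. For a function field this is clear. For a number field
$q$ is prime, and $\ell=q$ would force $f_\gp(\eps)=q^2$ in view of
$0<f_\gp(\eps)<2q^2$. We also have $\ell\nmid q-1$. Indeed, otherwise we have
$\ell>w$ by (a), and $\ell^2$ divides the non-zero integer
\[
f_\gp(\eps)-(q-1)^2=b+2q-\eps a(q+1),
\]
which is $O(x^{3/2})$ and therefore smaller than $w^2$ in absolute value.

Lemma~\ref{criterion} now applies to $n=\ell$. It shows that
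$\Gamma_\gp^\eps[\ell]$ has order $\ell^2$, and that $\ell$ divides $m_\gp$.
As we have $m_\gp\le u<z^2$, the prime $\ell$ is the only prime factor of
$m_\gp$ exceeding $z$, and $\ell^2\nmid m_\gp$. By the same lemma for
$n=\ell^2$, the group $\Gamma_\gp^\eps$ does not contain $(\Z/\ell^2\Z)^2$.
This proves (1).

If both groups have an obstruction exceeding $z$, then it must be the same
prime $\ell\mid m_\gp$ for both. By Lemma~\ref{criterion}, both $\alpha-(q+1)$
and $\alpha+(q+1)$ lie in $\ell\End(A_\gp)$, so $\ell$ divides $2(q+1)$. As we
have $z<\ell\le u$, this contradicts (b).
\end{proof}

\section{Cyclic reduction in the function field case}

\noindent
We first combine the three ranges of obstructions, for arbitrary $K$. For
$y\ge2$, let $K\subset L_y$ be the finite Galois extension cut out by $\chi$
and the representations $\rho_\ell$ with $\ell\le y$. Let
$C_y\subset\Gal(L_y/K)$ consist of the $\sigma$ with $\chi(\sigma)=-1$ for
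which neither $\rho_\ell(\sigma)$ nor $-\rho_\ell(\sigma)$ fixes a plane, for
any $\ell\le y$. The fraction $\delta(y)=\#C_y/[L_y:K]$ decreases to
$\delta_{A,A'}$ as $y\to\infty$.

\begin{lem}
\label{reduction}
If $K$ is a number field, assume GRH. Let $y$ be large, and let $\theta(x,y)$
be the fraction of the primes in $\PP(x)$ that are admissible and have
Frobenius in $C_y$. As $x\to\infty$, the fraction of $\PP(x)$ that lies in
$S_{A/K}\cup S_{A'/K}$ is at least
\[
\theta(x,y)-O(1/y)-o(1).
\]
\end{lem}

\begin{proof}
At a prime counted by $\theta(x,y)$, the point groups of $A$ and $A'$ are
$\Gamma_\gp^+$ and $\Gamma_\gp^-$, and they have no obstruction $\ell\le y$.
By Proposition~\ref{medium} for $A$ and for $A'$, we may discard a fraction
$O(1/y)+o(1)$ of $\PP(x)$ and assume that they have no obstruction $\ell\le z$.
By Proposition~\ref{large}(2), one of the two groups is then cyclic, again up
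to a fraction $o(1)$ of exceptions.
\end{proof}

\noindent
It remains to find admissible primes. In {\bf Case 1}, admissibility only
depends on the degree of $\gp$, and it can be forced by an algebraic
factorization.

\begin{proof}[Proof of Theorem \ref{thmFF}]
Fix $y$ so large that the term $O(1/y)$ in Lemma~\ref{reduction} is less than
$\eta/2$. Let $h$ be the degree of the constant field extension in
$K\subset L_y$. The cosets of the geometric subgroup of $\Gal(L_y/K)$ are
indexed by $\Z/h\Z$, and in at least one of them, say of index $r$, the set
$C_y$ makes up a fraction at least $\delta(y)\ge\delta_{A,A'}$. By the
Chebotarev density theorem, a fraction at least $\delta_{A,A'}-o(1)$ of the
primes of degree $n\equiv r\bmod h$ have their Frobenius in $C_y$.

As the product of $1-1/\ell$ over the primes $\ell\nmid2h$ diverges to 0,
there is an integer $n_0$ coprime to $2h$ with $\varphi(n_0)/n_0<1/7$. We let
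$n$ range over the arithmetic progression defined by $n\equiv r\bmod h$ and
$n_0\mid n$. Then we have $\varphi(2n)<n/7$. For $x=q_0^n$, the cyclotomic
factors in
\[
x^2-1=\prod_{d\mid2n}\Phi_d(q_0)
\]
satisfy
\[
\Phi_d(q_0)\le q_0^{\varphi(d)}\prod_{k\ge1}(1-2^{-k})^{-1}<4x^{1/7}.
\]
For large $n$, all prime factors of $x-1$ and $x+1$ are therefore smaller than
$z$, and every prime of degree $n$ is admissible. Lemma~\ref{reduction} gives
the second statement of the theorem. The first follows on taking
$\eta<\delta_{A,A'}$, as the primes with degree in an arithmetic progression
have positive Dirichlet density.
\end{proof}

\section{Cyclic reduction in the number field case}

\noindent
In {\bf Case 2}, we produce admissible primes by making $N\gp-1$ divisible by
a prime larger than $w$. We use Chebyshev's method, as applied to shifted
primes by Goldfeld \cite{Goldfeld}. This is the only place where EH is needed.

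\begin{lem}
\label{admissible}
Assume EH, and let $C$ be a non-empty union of conjugacy classes in the Galois
group of a finite extension $K\subset L$. For large $x$, a fraction at least
$1/60$ of the primes in $\PP(x)$ with Frobenius in $C$ are admissible.
\end{lem}

\begin{proof}
All sums over $\gp$ below range over the $N\asymp x/\log x$ primes in $\PP(x)$
with Frobenius in $C$. We write $p=N\gp$ and $R=(x/2)^{9/10}$. By \eqref{EH}
for $x$ and for $x/2$, the norms $p$ are equidistributed in the reduced
residue classes to the moduli $m\le R$ coprime to $\Delta_L$, with total error
$o(N)$. We give $\gp$ the weight
\[
W(\gp)=\frac1{\log x}\sum_{n\mid p-1,\ n>w}\Lambda(n)
=\frac{\log(p-1)}{\log x}-\frac1{\log x}\sum_{n\mid p-1,\ n\le w}\Lambda(n),
\]
which lies in $[0,1]$. When we sum the last expression over $\gp$, the higher
prime powers $n\le w$ and the primes $n\mid\Delta_L$ contribute $O(N/\log x)$,
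by the Brun--Titchmarsh inequality. For the other primes $n$ we use EH and
Mertens' theorem, and obtain
\begin{equation}
\label{totalweight}
\sum_\gp W(\gp)=\bigl(\tfrac14+o(1)\bigr)N.
\end{equation}

Next, let $\ell=x^\lambda$ be a prime in $(z,u]$, and suppose that $\ell$
divides $p+1$. As we have $R/\ell<w$, the weight satisfies
\[
W(\gp)\le1-\sum_{r}\frac{\log r}{\log x},
\]
with $r$ ranging over the primes $r\le R/\ell$ that divide $p-1$ and do not
divide $\ell\Delta_L$. If $\ell$ divides $p-1$ instead, we may also subtract
$\lambda$ on the right. We sum over $\gp$ and apply EH to the moduli $\ell$
and $\ell r$. This gives
\[
\sum_{\gp:\ \ell\mid p+1}W(\gp)\le
\frac N{\ell-1}\Bigl(\frac1{10}+\lambda+o(1)\Bigr)+E_\ell,
\qquad
\sum_{\gp:\ \ell\mid p-1}W(\gp)\le
\frac N{\ell-1}\Bigl(\frac1{10}+o(1)\Bigr)+E_\ell,
\]
uniformly in $\ell$. Every modulus is used a bounded number of times, so we
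have $\sum_\ell E_\ell=o(N)$. We sum the first inequality over $z<\ell\le u$
and the second over $z<\ell\le x^{1/4}$, and subtract the results from
\eqref{totalweight}. It follows that the primes $\gp$ that satisfy (b) and for
which $p-1$ has no prime factor in $(z,x^{1/4}]$ have total weight at least
$(c+o(1))N$, with
\[
c=\frac14-\int_{1/6}^{3/10}\Bigl(\frac1{10}+\lambda\Bigr)\frac{d\lambda}\lambda
-\int_{1/6}^{1/4}\frac{d\lambda}{10\lambda}
=\frac7{60}-\frac1{10}\log\frac{27}{10}>\frac1{60}.
\]
At least $(c+o(1))N$ of these primes have non-zero weight. We discard the
$O(x/\sqrt w)$ primes for which $p-1$ is divisible by a higher prime power
exceeding $w$. For the remaining ones, $p-1$ has a prime factor larger than
$w$. Its other prime factors are smaller than $x^{1/4}$, hence at most $z$, so
(a) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNF}]
We may assume $\delta_{A,A'}>0$. Lemma~\ref{admissible} for $C=C_y$ and the
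Chebotarev density theorem give $\theta(x,y)\ge\delta(y)/60-o(1)$. We insert
this in Lemma~\ref{reduction} and let first $x$ and then $y$ tend to infinity.
The fraction of $\PP(x)$ in $S_{A/K}\cup S_{A'/K}$ has lower limit at least
$\delta_{A,A'}/60$, and the theorem follows by summing over dyadic intervals.
\end{proof}

\noindent
Condition (a) by itself is available without EH. For a prime $p\ge3$, let
$v_1(p)\ge v_2(p)\ge\dots$ be the numbers $\log r/\log(p-1)$ for the prime
factors $r$ of $p-1$, listed with multiplicity and followed by zeros. According
to \cite[Theorem 1.1]{OpenAI}, if $p$ is drawn uniformly from the odd primes
up to $x$, then for every $k$ the vector $(v_1(p),\dots,v_k(p))$ converges in
distribution to the vector $(\lambda_1,\dots,\lambda_k)$ of the $k$ largest
parts of a Poisson--Dirichlet partition with parameter 1.

\begin{proof}[Proof of Theorem \ref{thmQ}]
The parts of a Poisson--Dirichlet partition have intensity $ds/s$ on $(0,1)$,
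and ordered pairs of parts have intensity $ds\,dt/(st)$ on $s+t<1$. The
probability of having $\lambda_1>\frac34$ and $\lambda_2<\frac16$ is therefore
at least
\[
\log\frac43-\int_{1/6}^{1/4}\log\frac{4(1-t)}3\,\frac{dt}t
\ \ge\ \log\frac43-\int_{1/6}^{1/4}\frac{1-4t}{3t}\,dt
\ =\ \log\frac43-\frac13\log\frac32+\frac19\ >\ 0.26 .
\]
The probability still exceeds $0.26$ if we slightly increase $\frac34$ and
decrease $\frac16$. The limit law passes to the primes in $(x/2,x]$ by
subtraction, so for large $x$ condition (a) holds for a fraction at least
$0.26$ of $\PP(x)$.

By the Chebotarev density theorem and Proposition~\ref{medium}, the group
$A_p(\F_p)$ has no obstruction $\ell\le z$ for a fraction at least
$\delta_{A/\Q}-o(1)$ of $\PP(x)$. Both properties hold for a fraction at least
$\delta_{A/\Q}-0.74-o(1)$, and Proposition~\ref{large}(1) gives the first
statement. The second follows from Proposition~\ref{lowerbounds}(2) below.
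\end{proof}

\section{Vanishing of the density}

\noindent
Theorems \ref{thmFF} and \ref{thmNF} are void if $\delta_{A,A'}$ vanishes. As
for elliptic curves \cite[Sections 3 and 5]{CS}, this can only be caused by
finitely many critical primes. We use the following remark. If a subgroup
$U\subset\GL(V_\ell)$ is transitive on $V_\ell\setminus\{0\}$, then the
elements of any coset $gU$ fix one non-zero vector on average. Consequently,
\begin{equation}
\label{coset}
\text{a fraction at most $1/(\ell^2-1)$ of the elements of $gU$ fix a plane.}
\end{equation}

\begin{prop}
\label{vanishing}
Let $y_0\ge\max(5,\car K)$ be such that $\rho_\ell(G_K)$ contains
$\Sp_4(\F_\ell)$ for all $\ell>y_0$. Then we have
\[
\delta(y_0)\prod_{\ell>y_0}\Bigl(1-\frac2{\ell^2-1}\Bigr)
\le\delta_{A,A'}\le\delta(y_0).
\]
In particular, $\delta_{A,A'}$ vanishes if and only if $C_{y_0}$ is empty.
\end{prop}

\begin{proof}
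Let $\ell>y_0$ be prime, and put $L=L_{\ell-1}$. We claim that the normal
subgroup $\rho_\ell(G_L)$ of $\rho_\ell(G_K)$ contains $\Sp_4(\F_\ell)$. If
not, it meets $\Sp_4(\F_\ell)$ in a subgroup of $\{\pm1\}$, and the simple
group $\PSp_4(\F_\ell)$ is a subquotient of $\Gal(L/K)$. It is then a
subquotient of $\rho_r(G_K)$ for some prime $r<\ell$. Its order is divisible
by $\ell^4$, whereas the order of $\rho_r(G_K)$ divides
$r^4(r-1)(r^2-1)^2(r^2+1)$, which is not divisible by $\ell^2$. This proves
the claim.

Applying \eqref{coset} to $\rho_\ell$ and to $-\rho_\ell$ on each coset of
$G_L$, we find
$\delta(\ell)\ge(1-\frac2{\ell^2-1})\,\delta(\ell-1)$. The result follows by
induction.
\end{proof}

\begin{prop}
\label{lowerbounds}
\leavevmode
\begin{enumerate}
\item If $A/K$ has full monodromy, then $\delta_{A,A'}\ge1/12$ for every
$\chi\ne1$.
\item If $\rho_\ell(G_K)=\GSp_4(\F_\ell)$ for all $\ell$, then
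$\delta_{A/K}>0.79$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), note that the set where $\chi=-1$ has measure $1/2$, and is a union
of cosets of the closed commutator subgroup of $G_K$. The conditions for $A$
and $A'$ at $\ell=2$ coincide. By \eqref{coset}, the fraction of each coset
that fails one of the conditions in \eqref{deltapair} is at most
\[
\frac13+\sum_{n\ge3\text{ odd}}\frac2{n^2-1}=\frac56 .
\]

For (2), we use that $\GSp_4(\F_\ell)$ has two orbits on the ordered pairs of
independent vectors, by Witt's theorem. An element that fixes a plane fixes at
least $\#\GL_2(\F_\ell)$ such pairs, so these elements form a fraction at most
$2/\#\GL_2(\F_\ell)$ of the group. For $\ell=2$ we count directly in
$\Sp_4(\F_2)\cong S_6$. The elements that fix a plane are the 101 permutations
with at least four cycles and the 15 products of three disjoint
transpositions. This gives
\[
1-\delta_{A/K}\le\frac{116}{720}
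+\sum_{\ell\ge3}\frac2{(\ell^2-1)(\ell^2-\ell)}<0.162+0.048=0.21.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{oneexception}]
Twisting does not change the action of the commutator subgroup of $G_K$, so
all quadratic twists of $A$ have full monodromy. The twists $B$ and $B'$ by
two different characters are non-trivial twists of each other, and we have
$\delta_{B,B'}>0$ by Proposition~\ref{lowerbounds}(1). By Theorem~\ref{thmFF}
or~\ref{thmNF}, the sets $S_{B/K}$ and $S_{B'/K}$ cannot both have Dirichlet
density zero.
\end{proof}

\section{Examples}

\noindent
We conclude with two cases in which a symmetry of the base field removes the
ambiguity between $A$ and its twist.

\begin{example}
\label{exF3}
Let $A$ be the Jacobian of the curve \eqref{curveF3} over $K=\F_3(t)$. The
polynomial $X^4+X-1$ has no root in $\F_9$, so it is irreducible over $\F_3$.
By a theorem of Yu, proved in \cite{Hall}, the Jacobian of
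$Y^2=(X-s)(X^4+X-1)$ over $\F_3(s)$ has geometric monodromy group
$\Sp_4(\F_\ell)$ for all $\ell\ge5$. We obtain $A$ from it by the base change
$s=t^2$ and a quadratic twist, so $A$ has big monodromy.

The automorphism $t\mapsto-t$ of $K$ takes $A$ to its twist $A'$ by the
character $\chi$ of the extension $K\subset\F_9(t)$. It maps $S_{A/K}$ onto
$S_{A'/K}$ and preserves degrees.

To see that $\delta_{A,A'}$ is positive, consider the prime $\gp=(t-1)$, which
has $\chi(\gp)=-1$. The reduced curve $Y^2=(X-1)(X^4+X-1)$ has 4 points over
$\F_3$ and 6 points over~$\F_9$, so we have
\[
f_\gp=X^4-2X^2+9,\qquad f_\gp(1)=f_\gp(-1)=8.
\]
As the quintic has two irreducible factors, both $A_\gp(\F_3)$ and
$A'_\gp(\F_3)$ have a single point of order 2, and both groups are cyclic. The
reduction is ordinary, so it identifies $V_\ell$ with
$A_\gp[\ell](\overline\F_3)$ for all $\ell$, including $\ell=3$. A Frobenius
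element at $\gp$ therefore lies in every set $C_y$, and
Proposition~\ref{vanishing} yields $\delta_{A,A'}>0$.

By Theorem~\ref{thmFF} and the symmetry, $S_{A/K}$ has positive lower
Dirichlet density. This conclusion is unconditional.
\end{example}

\begin{example}
Landesman, Swaminathan, Tao and Xu \cite{LSTX} show that for
\begin{align*}
f={}&X^6+7471225X^5+16548721X^4+6639451X^3\\
&+16857421X^2+20754195X+9508695,
\end{align*}
the Jacobian $J$ of $Y^2=f(X)$ has $\rho_\ell(G_\Q)=\GSp_4(\F_\ell)$ for all
$\ell$. Under GRH, Theorem~\ref{thmQ} shows that for a set of primes $p$ of
lower density greater than $1/20$, the group $J_p(\F_p)$ is cyclic or has a
cyclic subgroup of prime index.

Now let $A$ be the Jacobian of $Y^2=(2+i)f(X)$ over $K=\Q(i)$. The commutator
subgroup of $G_K$ acts on $V_\ell$ through a group that contains
$\Sp_4(\F_\ell)$ for odd $\ell$, and contains the alternating group in
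$\Sp_4(\F_2)\cong S_6$ for $\ell=2$, as these groups are perfect. They are
transitive on the non-zero vectors, so $A$ has full monodromy. Complex
conjugation takes $A$ to its twist $A'$ by $K(\sqrt5)$, and maps $S_{A/K}$
onto $S_{A'/K}$. Under GRH and EH, Theorem~\ref{thmNF} and
Proposition~\ref{lowerbounds}(1) show that $S_{A/K}$ has lower density at
least $\frac12\cdot\frac1{60}\cdot\frac1{12}=\frac1{1440}$.
\end{example}

\end{document}
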